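\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[The sharp growth of Sobolev norms \ldots]{The sharp growth of Sobolev norms for Schr\"odinger evolution with generic coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger evolution on the circle with rough time-dependent potential and generic coupling constant. Up to logarithms, the $H^1$ norm of the solution is bounded by the squared $L^2$ norm of the potential, and this power is sharp. We also answer Denisov's question on the deteriorating gap condition in the negative and show that the critical decay in that problem is $t^{-1}$.
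\end{abstract}
\vspace{1cm}

This paper concerns the equation
\begin{equation}\label{schr}
u_t=-iku_{\theta\theta}+iV(t,\theta)u,\qquad \theta\in\T,
\end{equation}
for Lebesgue-generic $k\in\R$. The potential is real and $\|V(t)\|_\infty\in L^1_{\rm loc}$, so the propagator $X(t,k)$ is well defined and unitary. Put
\[
E(T)=\int_0^T\|V(t)\|_2^2\,dt,\qquad M(T)=\int_0^T\|V(t)\|_\infty\,dt .
\]
Denisov \cite{D09} proved that the solution with $u(0)=1$ satisfies
\begin{equation}\label{mean}
\int_\R\|u(T,k)\|_{\dot H^s}^2\,dk\lesssim E(T)
\end{equation}
for $s<1/2$, and proposed the case $s=1$ as the estimate to aim for. His motivation was the equation
\begin{equation}\label{gap}
u_t=-ikt^{-2}u_{\theta\theta}+iV(t,\theta)u,\qquad t>1,\quad u(1)=1,
\end{equation}
which models the WKB correction in multidimensional scattering \cite{D08}. The main open problem of \cite{D09} asks whether $V\in L^2$ implies $t^{-1}\|u(t,k)\|_{\dot H^1}\to0$ for a.e.\ $k$. We decide both questions and find the statements that replace them.

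\begin{itemize}
\item[(i)] The solution does gain a full derivative, in the weak-type sense. If $u(0)=1$ and $\lambda$ exceeds an absolute constant, then (Theorem \ref{upper})
\begin{equation}\label{weak}
\Bigl|\Bigl\{k\in\R:\ \sup_{t\le T}\|u(t,k)\|_{H^1}>\lambda\Bigr\}\Bigr|\lesssim\frac{E(T)}{\lambda}\,\log^2(2+M(T)).
\end{equation}
No smoothness of $V$ is required in either variable. If $|V|\lesssim(1+t)^{-\gamma}$, then for a.e.\ $k$ the $H^1$ norm is $O(t^{1-2\gamma}\log^4t)$ when $\gamma<1/2$ and is bounded when $\gamma>1/2$.
\item[(ii)] The exponent $1-2\gamma$ is sharp, even for smooth $V$. The power of $\lambda$ in \eqref{weak} is sharp too, and \eqref{mean} is false for every $s>1/2$ (Theorem \ref{lower} and Corollary \ref{false}).
\item[(iii)] For \eqref{gap}, the answer is negative even when $|V|\lesssim t^{-1}\log^4(t+1)$. It is positive when $|V|\lesssim t^{-1}\log^{-a}(t+1)$ with $a>1/2$ (Theorem \ref{threshold}).
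\end{itemize}

For potentials that are smooth in both variables with bounded derivatives, the Sobolev norms grow more slowly than any power of $t$ \cite{B}. For rough potentials and generic $k$, the work \cite{D09} was continued in \cite{D13}, which studies regularity and localization on the Fourier side, and in \cite{D24}, which uses wave packets. As far as we know, the two questions above were not decided there. The stationary problem behind \eqref{gap}, Simon's $L^2$ conjecture, was recently disproved by Becker and Yang \cite{BY}. We do not use their construction.

Several of our tools are borrowed. Lemma \ref{bessel} is a linearized form of the trace formula argument in \cite{D09}. The summation over time scales follows ideas of Young \cite{Y} and Christ--Kiselev \cite{CK}. The example in (ii) is the accelerated optical lattice \cite{BD}, which we treat by adiabatic iteration \cite{Be,N}. The example in (iii) uses the zero mode of a Dirac operator with a domain wall \cite{JR,FLW}.

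Section 1 contains a weighted estimate for finite systems, with constants independent of the dimension. In section 2, we apply it to \eqref{schr}. Section 3 gives the lower bounds, and section 4 treats \eqref{gap}. Two auxiliary lemmas are proved in the Appendix.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$. The circle $\T=\R/2\pi\mathbb Z$ carries the normalized measure, and $D=-i\partial_\theta$. The projections onto the modes $|n|\le\rho$ and $|n|>\rho$ are $P_{\le\rho}$ and $P_{>\rho}$. For $N\ge1$, let
\[
\|f\|^2_{H^r_N}=\sum_n(1+|n|/N)^{2r}|\hat f(n)|^2,\qquad H^r=H^r_1 .
\]
Scalar products are linear in the first argument.

\section{The case of a finite system split into blocks}

Consider
\[
X_t=i(k\Lambda+V(t))X,\qquad X(0)=I,\qquad V=V^*\in L^2(0,T),
\]
where $\Lambda$ is diagonal with real entries $\lambda_n$, and $V$ has entries $v_{nm}$. Split the indices into blocks $\mathcal B_0,\mathcal B_1,\ldots$ so that $\lambda_n>\lambda_m$ whenever $n\in\mathcal B_p$, $m\in\mathcal B_q$ and $p>q$. Denote the blocks of $\Lambda$ and $V$ by $\Lambda_p$ and $V_{pq}$, and put
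\[
c_{pq}(t)=\sum_{n\in\mathcal B_p,\ m\in\mathcal B_q}\frac{|v_{nm}(t)|^2}{\lambda_n-\lambda_m},\qquad p>q .
\]

The evolution inside a block will not be treated as a perturbation. Let $X_p$ solve $X_p'=i(k\Lambda_p+V_{pp})X_p$ with $X_p(0)=I$, and let $Y=(\oplus X_p)^{-1}X$. Then
\[
Y'=BY,\qquad B_{pp}=0,\qquad B_{pq}=iX_p^{-1}V_{pq}X_q\quad (p\ne q).
\]
For real $k$, we have $B_{qp}=-B_{pq}^*$ and $\|B_{pq}\|\le\|V\|$. For an interval $J$, we write $B(J)=\int_JB\,dt$.

\begin{lemma}\label{bessel}
For $p>q$ and every interval $J\subset[0,T]$,
\[
\int_\R\|B_{pq}(J)\|_{HS}^2\,dk\le2\pi\int_Jc_{pq}(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $J=[a,b]$ and $Z(t,k)=-iX_p(t)B_{pq}([a,t])X_q(t)^{-1}$. This matrix is entire in $k$, it vanishes at $t=a$, and
\[
Z'=ik\mathcal LZ+i(V_{pp}Z-ZV_{qq})+V_{pq},\qquad \mathcal LZ=\Lambda_pZ-Z\Lambda_q .
\]
We use the Hilbert--Schmidt scalar product. The operator $\mathcal L$ is positive definite, and $Z\mapsto V_{pp}Z-ZV_{qq}$ is selfadjoint. So the entire function $h(k)=\int_J\langle Z,V_{pq}\rangle dt$ satisfies
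\[
2\Re h(k)=\|Z(b,k)\|_{HS}^2+2\Im k\int_J\|\mathcal L^{1/2}Z\|_{HS}^2\,dt .
\]

Put $Q=\int_Jc_{pq}\,dt=\int_J\|\mathcal L^{-1/2}V_{pq}\|_{HS}^2dt$. For $y>0$, Cauchy--Schwarz gives $|h(iy)|^2\le Q|h(iy)|/y$. The function $\Re h$ is nonnegative and harmonic in $\mathbb C^+$, so
\[
\frac1\pi\int_\R\frac{y^2}{k^2+y^2}\Re h(k)\,dk\le y\Re h(iy)\le Q .
\]
Send $y\to\infty$. For real $k$, the matrices $X_p$ and $X_q$ are unitary, and hence $2\Re h=\|B_{pq}(J)\|_{HS}^2$.
\end{proof}

Fix $r\ge1$ and put $s=r-1/4$. Let $W$ be the multiplication by $4^p$ on $\mathcal B_p$, and let
\[
\omega_{pq}=4^{2(rp-sq)},\qquad \E=\sum_{p>q}\omega_{pq}\int_0^Tc_{pq}(t)\,dt .
\]

\begin{theorem}\label{finite}
Suppose that $\int_0^T\|V\|\,dt\le M$ and $0<\delta\le1/2$. Then
\[
\sup_{t\le T}\|W^rX(t,k)W^{-r}\|\le1+C\delta
\]
for all $k\in\R$ outside a set of measure at most $C\delta^{-2}\E\log^2((2+M)/\delta)$. The constant $C$ depends only on $r$.
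\end{theorem}

\begin{proof}
The matrix $\oplus X_p$ is unitary and commutes with $W$, so it is enough to estimate $Y$. Let $\D_j$, $j\ge0$, be the partition of $[0,T]$ into $2^j$ intervals of equal mass with respect to $(\|V(t)\|+T^{-1})dt$. These partitions are nested, and
\begin{equation}\label{mass}
\int_J\|V\|\,dt\le2^{-j}(M+1),\qquad J\in\D_j .
\end{equation}
Put $A=8s+4$, and let $L\ge A$ be the smallest integer with $2^{L/2}\ge8L(M+1)^2\delta^{-2}$. Then $L\lesssim\log((2+M)/\delta)$. Define
\begin{gather*}
S_j=\sum_{J\in\D_j}\|W^sB(J)W^{-s}\|^2,\qquad S_j'=\sum_{J\in\D_j}\|W^rB(J)W^{-s}\|^2,\\
G=\sup_{t\le T}\|W^rB([0,t])W^{-s}\| .
\end{gather*}

\emph{Step 1: the exceptional set.} We claim that
\begin{equation}\label{good}
\sum_j2^{j/L}S_j\le\frac{\delta^2}{L},\qquad \sum_j2^{-j/L}S_j'\le\frac{\delta^2}{L},\qquad G\le\delta
\end{equation}
outside a set of measure $\lesssim L^2\delta^{-2}\E$.

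Let $b_{pq,j}=\sum_{J\in\D_j}\|B_{pq}(J)\|^2$. The squared norm of a matrix is at most the sum of the squared norms of its blocks. Therefore,
\[
S_j'\le2\sum_{p>q}\omega_{pq}b_{pq,j},\qquad S_j\le2\sum_{p>q}2^{-p}\omega_{pq}b_{pq,j}.
\]
Lemma \ref{bessel} and \eqref{mass} give
\[
\int_\R b_{pq,j}\,dk\le2\pi\int_0^Tc_{pq}\,dt,\qquad b_{pq,j}\le2^{-j}(M+1)^2 .
\]
Thus $\int S_j'\,dk\lesssim\E$ for every $j$. Since $\sum_j2^{-j/L}\lesssim L$, Chebyshev's inequality gives the claim for the second condition in \eqref{good}.

For the first condition, consider separately the terms with $j>L+Ap$. Since $2^{-p}\omega_{pq}\le2^{4sp}$, for every $k$ they contribute at most
\[
2(M+1)^2\sum_{p\ge1}p\,2^{4sp}\sum_{j>L+Ap}2^{-j/2}\le4\cdot2^{-L/2}(M+1)^2\le\frac{\delta^2}{2L}.
\]
For the other terms, we use $\sum_{j\le L+Ap}2^{j/L}\lesssim L2^p$. The integral of their sum over $k$ is $\lesssim L\E$, and Chebyshev's inequality applies again.

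To estimate $G$, write $[0,t]$ as the union of at most one interval from each of $\D_1,\ldots,\D_L$ and of an initial part $[a,t]$ of some $J\in\D_L$. We have $X_p=e^{ikt\Lambda_p}U_p$, where $U_p$ is unitary and $\|U_p'\|\le\|V\|$. Since $\int_J\|V\|\,dt\le1$, integration by parts gives
\[
\|B_{pq}([a,t])\|\le3\sup_{b\in J}\Bigl\|\int_a^be^{-ik\tau\Lambda_p}V_{pq}(\tau)e^{ik\tau\Lambda_q}d\tau\Bigr\|_{HS}.
\]
Recall the Carleson--Hunt inequality \cite{G}:
\[
\int_\R\sup_b\Bigl|\int_a^bf(\tau)e^{-i\xi\tau}d\tau\Bigr|^2d\xi\lesssim\|f\|_2^2 .
\]
Applied to each entry, it yields
\[
\int_\R\sup_{t\in J}\|B_{pq}([a,t])\|^2dk\lesssim\int_Jc_{pq}\,dt .
\]
Multiply by $\omega_{pq}$ and sum over $p>q$ and $J\in\D_L$. Together with the bound for $S_j'$, this gives $\|G\|_{L^2(dk)}\lesssim L\E^{1/2}$. The claim is proved. From now on, $k$ is fixed and satisfies \eqref{good}.

\emph{Step 2: the weight $W^s$.} Let $f(t)=W^sY(t)W^{-s}$. For $J=[a,b]$, put
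\[
F(J)=f(b)f(a)^{-1}-I,\qquad R(J)=F(J)-W^sB(J)W^{-s},
\]
and let
\[
e_j^2=\sum_{J\in\D_j}\|F(J)\|^2,\qquad \rho_j=\sum_{J\in\D_j}\|R(J)\| .
\]
Then $e_j\le S_j^{1/2}+\rho_j$. If $J^-$ and $J^+$ are the left and right halves of $J$ in the next partition, then
\[
R(J)=R(J^+)+R(J^-)+F(J^+)F(J^-).
\]
Hence $\rho_j\le\rho_{j+1}+e_{j+1}^2/2\le\rho_{j+1}+S_{j+1}+\rho_{j+1}^2$. The system is finite, so \eqref{mass} implies $\rho_j=O(2^{-j})$, with a constant that may depend on the system. Consequently,
\[
\rho_j\le\sum_{l>j}(S_l+\rho_l^2).
\]

We show by downward induction that $\rho_j\le2\cdot2^{-j/L}\delta^2/L$. This holds for all large $j$. If it holds for all $l>j$, then
\[
\sum_{l>j}S_l\le2^{-j/L}\frac{\delta^2}{L},\qquad 
\sum_{l>j}\rho_l^2\le\frac{4\delta^4}{L^2}\cdot\frac{2^{-2j/L}}{2^{2/L}-1}\le3\delta^2\,2^{-j/L}\frac{\delta^2}{L},
\]
and $3\delta^2<1$ closes the induction.

It follows that $\sum_j2^{j/L}e_j^2\lesssim\delta^2/L$. By Cauchy--Schwarz and \eqref{good},
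\begin{equation}\label{sums}
\sum_je_j\lesssim\delta,\qquad \sum_j(S_j')^{1/2}e_j\lesssim\delta^2 .
\end{equation}
If $t$ is an endpoint of an interval of some $\D_j$, then $f(t)$ is a product of factors $I+F(J)$, with at most one $J$ from each partition. So $\|f(t)\|\le\prod_j(1+e_j)\lesssim1$. By continuity, this holds for all $t$.

\emph{Step 3: the weight $W^r$.} We have
\[
W^r(Y(t)-I)W^{-s}=\int_0^tW^rB(\tau)W^{-s}f(\tau)\,d\tau .
\]
Let $f_j$ be the step function equal to $f(a)$ on each $[a,b)\in\D_j$. Then $f_0=I$ and $f_j\to f$ uniformly. For $J=[a,b]\in\D_{j-1}$, the difference $f_j-f_{j-1}$ vanishes on $J^-$ and equals $F(J^-)f(a)$ on $J^+$. For each $j$, the point $t$ cuts at most one interval $J^+$, and the integral of $W^rBW^{-s}$ over the resulting piece has norm at most $2G$. Therefore,
\[
\|W^r(Y(t)-I)W^{-s}\|\le G+C\sum_{j\ge1}\bigl((S_j')^{1/2}+2G\bigr)e_j\lesssim\delta
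\]
by \eqref{good} and \eqref{sums}. Since $\|W^{s-r}\|\le1$, the theorem follows.
\end{proof}

\section{The Schr\"odinger evolution on the circle: upper bounds}

On the Fourier side, \eqref{schr} is the system of the previous section with $\lambda_n=n^2$ and $v_{nm}=\hat V(t,n-m)$, $n,m\in\mathbb Z$. Fix $\sigma\ge0$ and take $r=1+\sigma$, $s=r-1/4$. In this section, the constants may depend on $\sigma$.

Given an integer $N\ge1$, we will choose integers $N_p\in[4^pN,\,2\cdot4^pN)$ and put
\[
\mathcal B_0=\{|n|\le N_0\},\qquad \mathcal B_p=\{N_{p-1}<|n|\le N_p\},\quad p\ge1 .
\]
Then $\|W^rf\|_2$ is comparable to $\|f\|_{H^r_N}$, uniformly in $N$. Notice that the resonant modes $n$ and $-n$ belong to the same block.

\begin{lemma}\label{blocks}
Let $w(t)\ge0$ and $E_w=\int w(t)\|V(t)\|^2_{H^\sigma}dt<\infty$. The numbers $N_p$ can be chosen so that
\[
\sum_{p>q}\omega_{pq}\int w(t)c_{pq}(t)\,dt\lesssim\frac{E_w}{N}.
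\]
\end{lemma}

\begin{proof}
Put $a_\xi=\int w(t)|\hat V(t,\xi)|^2dt$. First, consider adjacent blocks. We have $\int wc_{q+1,q}\,dt\le\Gamma(N_q)$, where
\[
\Gamma(l)=\sum_{|m|\le l<|n|}\frac{a_{n-m}}{n^2-m^2}.
\]
Average $\Gamma(l)$ over the integers $l\in[K,2K)$, where $K=4^qN$. A pair $(n,m)$ is counted at most $|n|-|m|$ times, and only if $|m|<2K$ and $|n|>K$. So the average is at most
\[
\frac1K\sum_{|m|<2K}\ \sum_{|n|>K}\frac{a_{n-m}}{|n|+|m|}\le\frac{4E_w}{K}.
\]
Choose $N_q$ with $\Gamma(N_q)\le4E_w/K$. Since $\omega_{q+1,q}\lesssim2^q$, the adjacent blocks contribute $\lesssim E_w/N$.

Now let $p\ge q+2$, $n\in\mathcal B_p$ and $m\in\mathcal B_q$. Then $|m|\le|n|/2$. So $n^2-m^2\gtrsim(4^pN)^2$, and $|n-m|$ belongs to $I_p=[4^pN/8,\,3\cdot4^pN]$. Put
\[
E_p=\sum_{|\xi|\in I_p}(1+|\xi|)^{2\sigma}a_\xi,
\]
so that $\sum_pE_p\lesssim E_w$. There are at most $4^{q+1}N$ values of $m$, and hence
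\[
\omega_{pq}\int wc_{pq}\,dt\lesssim4^{2(rp-sq)}\cdot\frac{4^qN}{(4^pN)^2}\cdot4^{-2\sigma p}E_p=4^{(1-2s)q}\,\frac{E_p}{N}.
\]
As $s\ge3/4$, we can sum over $p$ and $q$.
\end{proof}

Theorem \ref{finite} remains true for this infinite system. Indeed, let $X^{(R)}$ be the propagator for $P_{\le N_R}VP_{\le N_R}$. The Duhamel formula and dominated convergence give $X^{(R)}(t,k)f\to X(t,k)f$ for every $f\in L^2(\T)$. Thus
\[
\sup_{t\le T}\|W^rXW^{-r}\|\le\liminf_{R\to\infty}\ \sup_{t\le T}\|W^rX^{(R)}W^{-r}\| .
\]
The exceptional set for $X$ is therefore contained in the lower limit of the exceptional sets for $X^{(R)}$, and Fatou's lemma bounds its measure.

Taking $w=\chi_{[0,T]}$ and $\delta=1/2$, we obtain our main estimate.

\begin{theorem}\label{upper}
For every $\sigma\ge0$, there is a constant $C$ such that, for all real $V$, all $T>0$ and all integers $N\ge1$,
\[
\Bigl|\Bigl\{k\in\R:\ \sup_{t\le T}\|X(t,k)\|_{H_N^{1+\sigma}\to H_N^{1+\sigma}}>C\Bigr\}\Bigr|
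\le\frac CN\,\log^2(2+M(T))\int_0^T\|V(t)\|_{H^\sigma}^2\,dt .
\]
\end{theorem}

Since $\|f\|_{H^r_N}\le\|f\|_{H^r}\le N^r\|f\|_{H^r_N}$, the case $\sigma=0$ gives \eqref{weak}. Sending $N\to\infty$, we also see that, for $V\in L^2_{\rm loc}(\R^+,H^\sigma)$ and a.e.\ $k$, the propagator is bounded on $H^{1+\sigma}$ locally uniformly in time.

\begin{corollary}\label{growth}
Let $\|V(t)\|_\infty+\|V(t)\|_{H^\sigma}\lesssim(1+t)^{-\gamma}$, where $\gamma\ge0$, and let $r=1+\sigma$. Then, for a.e.\ $k$ and all $t\ge2$,
\[
\|X(t,k)\|_{H^r\to H^r}\le C(k)\begin{cases}(t^{1-2\gamma}\log^4t)^r,&\gamma<1/2,\\ \log^{5r}t,&\gamma=1/2,\\ 1,&\gamma>1/2.\end{cases}
\]
\end{corollary}

\begin{proof}
For $\gamma\le1/2$, apply Theorem \ref{upper} with $T=2^j$ and with $N$ equal to the integer part of $1+j^4\int_0^T\|V\|^2_{H^\sigma}dt$. The exceptional set has measure $\lesssim j^{-2}$, and the Borel--Cantelli lemma applies.

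For $\gamma>1/2$, choose the blocks by Lemma \ref{blocks} with $N=1$ and $w=(1+t)^\kappa$, where $0<\kappa<2\gamma-1$. On the interval $[2^j,2^{j+1}]$, we then have $\E\lesssim2^{-\kappa j}$. Apply Theorem \ref{finite} on this interval with $\delta=j^{-2}$. The exceptional set has measure $\lesssim j^62^{-\kappa j}$, so a.e.\ $k$ lies in only finitely many of these sets. The weight $W$ is the same for all $j$, and $\prod_j(1+Cj^{-2})$ converges. The remaining bounded interval of time is covered by Theorem \ref{upper}.
\end{proof}

{\bf Remark 1.} In \cite[section 5]{D09}, all Sobolev norms are shown to be bounded for a.e.\ $k$ when $V=q(t)\cos\theta$ and $|q|\lesssim t^{-\gamma}$ with $\gamma>3/4$. Corollary \ref{growth} gives this for $\gamma>1/2$, for any potential whose $H^\sigma$ norms all decay at that rate. By the next section, $1/2$ cannot be lowered in this class.
\medskip

{\bf Open problem.} Can the logarithm in Theorem \ref{upper} be removed? We have not been able to do this. For the related Dirac system with $L^2$ potential, the phases of the solutions can be unbounded \cite{D26}. This suggests that $Y$ does not stay close to the identity without some loss, so that a different argument would be needed.

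\section{The accelerated lattice: lower bounds}

A potential that travels around the circle with slowly increasing velocity drags a part of the solution with it. The same potential does this for all $k$ at once.

\begin{theorem}\label{lower}
Let $0\le\gamma<1/2$ and $0<\epsilon<1-2\gamma$. There is a smooth real $V$, with $|\partial_\theta^jV|\le C_j(1+t)^{-\gamma}$ for all $j\ge0$, such that for a.e.\ $k$ the solution of \eqref{schr} with $u(0)=1$ satisfies
\[
\liminf_{t\to\infty}\|P_{>\rho(t,k)}u(t,k)\|_2>0,\qquad \rho(t,k)=\frac{t^{1-2\gamma-\epsilon}}{4|k|}.
\]
In particular, $\|u(t,k)\|_{\dot H^s}\ge c(k,s)\,t^{s(1-2\gamma-\epsilon)}$ for all $s>0$ and all large $t$, with $c(k,s)>0$.
\end{theorem}

\begin{proof}
For $t\ge2$, take
\[
V=2h(t)\cos(\theta+\vartheta(t)),\qquad h=t^{-\gamma},\qquad \vartheta'=t^{1-2\gamma-\epsilon},
\]
and cut $V$ off smoothly so that it vanishes for $t\le1$. By Lemma \ref{attach} in the Appendix, it is enough to construct, for each $k\ne0$, an approximate solution that lives on the modes $|n|>\rho$. The constants below depend on $k$.

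Put $\alpha=\vartheta'/(2k)$. The substitution $u=\exp(-ik\int_2^t\alpha^2d\tau)\,v(t,\theta+\vartheta(t))$ does not change the moduli of the Fourier coefficients, and it gives
\[
v'=iH(t)v,\qquad H=k(D-\alpha)^2+2h\cos\theta .
\]
Let $\lambda(t)$ be the lowest eigenvalue of $H$ if $k>0$, and the highest one if $k<0$. It is bounded in $t$. By Lemma \ref{mathieu}, it is simple, and its distance to the rest of the spectrum is at least $ch$.

The matrix of $H$ in the Fourier basis is real. Let $\phi$ be a normalized eigenvector with real Fourier coefficients, chosen smoothly in $t$ and $k\ne0$. Let $\Pi$ be the projection onto $\phi$, and put $R=(H-\lambda)^{-1}(I-\Pi)$. Then $\langle\phi',\phi\rangle=0$ and $\phi'=\Pi'\phi$. Also, $\|(D-\alpha)\phi\|_2\lesssim1$, so
\begin{equation}\label{loc}
\|P_{\le\rho}\phi\|_2\lesssim|\alpha|^{-1}\to0 .
\end{equation}

Put $\nu=t^{-\gamma-\epsilon}$, so that $\nu\ge1/t$ and $|\alpha'|\lesssim h\nu$. We write $g\in\mathcal O(p)$ if $\|\partial_t^jg\|\le C_jt^{-p}\nu^j$ for all $j\ge0$. Differentiation maps $\mathcal O(p)$ into $\mathcal O(p+\gamma+\epsilon)$.

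Fix $t$, and equip the domain of $H$ with the norm $\|(1+(D-\alpha(t))^2)\,\cdot\,\|_2$. For $j\ge1$, the operator $\partial_t^jH$ maps the domain into $L^2$ with norm $\lesssim h\nu^j$. On the circle $|z-\lambda(t)|=ch/2$, the resolvent $(H-z)^{-1}$ maps $L^2$ into the domain with norm $\lesssim h^{-1}$. Hence its $j$-th derivative in $t$ does so with norm $\lesssim h^{-1}\nu^j$. Now use, in this order, the formulas
\[
\Pi=-\frac1{2\pi i}\oint(H-z)^{-1}dz,\quad \phi'=\Pi'\phi,\quad \lambda'=\langle H'\phi,\phi\rangle,\quad R=\frac1{2\pi i}\oint\frac{(H-z)^{-1}}{z-\lambda}\,dz .
\]
The first two show that the $j$-th derivatives of $\Pi$ and $\phi$ are $O(\nu^j)$ in the norm of the domain. The third gives $|\partial_t^j\lambda|\lesssim h\nu^j$ for $j\ge1$. The last gives $R\in\mathcal O(-\gamma)$.

Define
\[
\Phi(z)=\phi'+z'+\langle z,\phi'\rangle z,\qquad z_0=0,\qquad z_{j+1}=-iR\,\Phi(z_j).
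\]
All $z_j$ are orthogonal to $\phi$. By induction, for $j\ge1$,
\[
z_j\in\mathcal O(\epsilon),\qquad z_j-z_{j-1}\in\mathcal O(j\epsilon),\qquad \Phi(z_j)-\Phi(z_{j-1})\in\mathcal O(\gamma+(j+1)\epsilon).
\]
Fix $j\ge2/\epsilon$, and put $\psi=\phi+z_j$ and $\mu=\langle z_j,\phi'\rangle=-\langle z_j',\phi\rangle$. Then
\[
\psi'+\mu\psi=(I-\Pi)\Phi(z_j),\qquad i(H-\lambda)\psi=(I-\Pi)\Phi(z_{j-1}).
\]
So $\psi_1=\psi/\|\psi\|_2$ satisfies
\[
\psi_1'-iH\psi_1=-\mu_1\psi_1+O(t^{-2})
\]
in $L^2$, for some complex function $\mu_1(t)$. Taking the real part of the scalar product with $\psi_1$, we get $\Re\mu_1=O(t^{-2})$. Therefore $v=\exp(i\int_2^t\Im\mu_1\,d\tau)\psi_1$ has norm one and solves $v'=iHv$ up to an error $O(t^{-2})$. By \eqref{loc} and $z_j\to0$, we have $\|P_{\le\rho}v\|_2\to0$. This is the required approximate solution.
\end{proof}

For $\gamma=0$, we have $E(T)+M(T)\lesssim T$, while $\|u(T,k)\|_{H^1}\gtrsim T^{1-\epsilon}$ on a fixed set of positive measure. So $\lambda^{-1}$ in \eqref{weak} cannot be replaced by $\lambda^{-p}$ with $p>1$. The estimate \eqref{mean} fails even for a single square summable potential.

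\begin{corollary}\label{false}
For every $s>1/2$, there is a bounded real $V\in L^2(\R^+\times\T)$, smooth in $\theta$, such that the solution with $u(0)=1$ satisfies
\[
\sup_{T>0}\int_\R\|u(T,k)\|^2_{\dot H^s}\,dk=\infty .
\]
\end{corollary}

\begin{proof}
Let $V_0$ and $u_0$ be given by Theorem \ref{lower} with $\gamma=0$ and $2s(1-\epsilon)>1$. There are a bounded set $K$ of positive measure and $c>0$ such that
\[
\|P_{>cT^{1-\epsilon}}u_0(T,k)\|_2\ge2c
\]
for all $k\in K$ and all large $T$. For $\beta>0$, the function $u_0(\beta t,k/\beta)$ solves \eqref{schr} with the potential $\beta V_0(\beta t)$.

We build $V$ from consecutive pieces. The $j$-th piece is a translate of $\beta_jV_0(\beta_jt)$, $0\le t\le T_j/\beta_j$, where $\beta_j=2^{-j}/T_j$. Its squared $L^2$ norm is $\lesssim2^{-j}$. After each piece, we insert a time-independent potential on a long interval, chosen so that $\int_0^tV(\tau,\theta)\,d\tau\equiv0$ at the end of that interval. If the interval is long enough, the insertion is bounded by one and has squared $L^2$ norm at most $2^{-j}$.

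At the beginning of the $j$-th piece, the solution equals $1$ for $k=0$, and it is continuous in $k$. If $T_j$ is large enough, it is therefore within $c$ of $1$ in $L^2$ for all $k\in\beta_jK$. By unitarity, at the end of this piece,
\[
\int_\R\|u\|^2_{\dot H^s}\,dk\gtrsim\beta_jT_j^{2s(1-\epsilon)}=2^{-j}T_j^{2s(1-\epsilon)-1}.
\]
It remains to let $T_j$ grow fast enough.
\end{proof}

\section{The deteriorating gap condition: the critical rate of decay}

We now turn to \eqref{gap}. The next theorem shows that the critical decay there is $t^{-1}$, rather than the conjectured $t^{-1/2}$.

\begin{theorem}\label{threshold}
Let $u(t,k)$ solve \eqref{gap}.
\begin{itemize}
\item[(a)] If $|V|\lesssim t^{-1}\log^{-a}(t+1)$ with $a>1/2$, then $t^{-1}\|u(t,k)\|_{H^1}\to0$ for a.e.\ $k$.
\item[(b)] There is a smooth real $V$ with $|V|\lesssim t^{-1}\log^4(t+1)$ such that, for a.e.\ $k$,
\[
\liminf_{t\to\infty}\|P_{>t/2}u(t,k)\|_2>0 .
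\]
In particular, $V\in L^2([1,\infty)\times\T)$ and $\liminf\limits_{t\to\infty}t^{-1}\|u(t,k)\|_{\dot H^1}>0$ for a.e.\ $k$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In the variable $\tau=1-1/t$, the equation becomes \eqref{schr} with the potential $t^2V$. On the interval corresponding to $1\le t\le2^j$, we have
\[
E=\int_1^{2^j}t^2\|V\|_2^2\,dt\lesssim2^jj^{-2a},\qquad M=\int_1^{2^j}\|V\|_\infty\,dt\lesssim j .
\]
Fix $0<b<2a-1$ and apply \eqref{weak} with $\lambda=2^jj^{-b}$. The exceptional sets have measure $\lesssim j^{b-2a}\log^2(2+j)$, which is summable. So $\|u(t,k)\|_{H^1}=O(t\log^{-b}t)$ for a.e.\ $k$.

(b) Let $\ell=t/\log^2t$ and $\mu=\ell^{-2}$. Let $\chi$ be smooth, supported in $(-3,3)$, and equal to one on $[-2,2]$. For $t\ge3$ and $|\theta|\le\pi$, put
\[
V(t,\theta)=\chi(\theta)\,U(t,t\theta),\qquad U(t,y)=4\mu(t)\,y\sin2y ,
\]
and cut $V$ off smoothly so that it vanishes for $t\le2$. Then $|V|\lesssim t^{-1}\log^4(t+1)$. By Lemma \ref{attach}, we again need only an approximate solution for each $k\ne0$. Assume first that $k>0$. The constants below depend on $k$.

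We begin on the line. The substitution
\begin{equation}\label{lens}
u(t,\theta)=t^{1/2}e^{it\theta^2/(4k)+ikt}f(t,t\theta)
\end{equation}
is an isometry of $L^2(\R)$. A direct calculation shows that it carries $f_t-iKf$ to $u_t+ikt^{-2}u_{\theta\theta}-iU(t,t\theta)u$, where
\[
K=-k(\partial_y^2+1)+4\mu y\sin2y .
\]
For any functions $A$ and $B$, we have
\begin{align*}
K(A\cos y)&=2(kA_y+\mu yA)\sin y+2\mu yA\sin3y-kA_{yy}\cos y,\\
K(B\sin y)&=2(\mu yB-kB_y)\cos y-2\mu yB\cos3y-kB_{yy}\sin y .
\end{align*}
Take
\[
A=\mu^{1/4}e^{-\mu y^2/(2k)},\qquad B=\frac{i\mu'}{8k\mu}\,yA .
\]
Then
\begin{equation}\label{dirac}
kA_y+\mu yA=0,\qquad A_t=\frac{\mu'}{4\mu}\Bigl(1-\frac{2\mu y^2}{k}\Bigr)A=2i(\mu yB-kB_y).
\end{equation}
To cancel the third harmonics, put
\[
f=A\cos y+B\sin y-\frac{\mu y}{4k}\,(A\sin3y-B\cos3y).
\]

Each amplitude here is a power of $y/\ell$ times a Gaussian in $y/\ell$, multiplied by a function of $t$. In the $L^2(\R)$ estimates, a derivative in $y$ costs $\ell^{-1}$, a factor $\mu y$ costs $\ell^{-1}$, and a derivative in $t$ costs $t^{-1}$. Also, $\|A\|_2$ is constant and $\|B\|_2\lesssim\ell/t$. The operator $-k(\partial_y^2+1)$ multiplies $\sin3y$ and $\cos3y$ by $8k$. So \eqref{dirac} gives
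\[
\|f_t-iKf\|_2\lesssim\|B_t\|_2+\ell^{-2}\lesssim\frac1{t\log^2t}+\frac{\log^4t}{t^2},
\]
which is integrable. Moreover, $\|f-A\cos y\|_2\to0$, and $\|A\cos y\|_2$ has a positive limit.

Let $w$ be the function \eqref{lens} multiplied by $\chi(2\theta)$, regarded as a function on $\T$. On its support, $V=U(t,t\theta)$. For $|\theta|\ge1$, we have $\mu y^2\ge\log^4t$, so the errors caused by the cutoff decay faster than any power of $t$. Thus $w$ solves the equation in \eqref{gap} up to an integrable error, and $\|w\|_2$ has a positive limit.

Finally, $w=g\cos(t\theta)+o(1)$ in $L^2(\T)$, where
\[
g=\chi(2\theta)\,t^{1/2}e^{it\theta^2/(4k)+ikt}A(t,t\theta),\qquad \|g_\theta\|_2\lesssim\ell+t/\ell=o(t).
\]
The functions $ge^{\pm it\theta}$ are supported inside $(-\pi,\pi)$, and $\|(D\mp t)(ge^{\pm it\theta})\|_2=\|g_\theta\|_2$. Hence $\|P_{\le t/2}w\|_2\to0$, as required.

If $k<0$, complex conjugation replaces $(k,V)$ by $(|k|,-V)$. Since $-\sin2y=\sin2(y+\pi/2)$, the same construction works with $y$ replaced by $y+\pi/2$ in all trigonometric factors.
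\end{proof}

{\bf Remark 2.} In (b), the potential $U$ keeps the momentum in the variable $y=t\theta$ at $\pm1$. The resonance between these two momenta occurs for every $k$, which is why averaging in $k$ does not help. The example uses all scales of time. It says nothing about the one-scale model, also considered in \cite{D09}, in which $t^{-2}$ is replaced by $T^{-2}$ and the evolution starts from the constant function.

\section{Appendix}

The first lemma is a standard fact about the Mathieu operator.

\begin{lemma}\label{mathieu}
For every $k>0$, there is $c>0$ such that the two lowest eigenvalues of $k(D-\alpha)^2\pm2h\cos\theta$ on $\T$, counted with multiplicity, differ by at least $ch$ for all $\alpha\in\R$ and $0<h\le1$.
\end{lemma}

\begin{proof}
In the Fourier basis, this is a Jacobi matrix with diagonal $k(n-\alpha)^2$ and off-diagonal entries $\pm h$. We can assume that $\alpha\in[0,1]$. The Wronskian of two square summable solutions is constant, hence zero, so the eigenvalues are simple. By compactness, only small $h$ need to be considered.

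If $\alpha\notin[1/4,3/4]$, the gap at $h=0$ is at least $k/2$, and we are done. If $\alpha\in[1/4,3/4]$, the diagonal entries with $n=0,1$ lie at least $k$ below all the others. Taking the Schur complement, we see that the two lowest eigenvalues are within $O(h^2)$ of those of the $2\times2$ block with $n=0,1$. The latter differ by at least $2h$.
\end{proof}

The second lemma connects an approximate solution to the initial value $u=1$.

\begin{lemma}\label{attach}
Consider $u_t=-ika(t)u_{\theta\theta}+iVu$ for $t\ge t_0$, where $a>0$ and $V$ are smooth and real, and $V=0$ for $t\le t_1=t_0+1$. Suppose that, for every $k\ne0$ and all large $t$, there is a function $w(t,k)$, which is $C^1$ in $t$ with values in $L^2$, continuous in $t$ with values in $H^2$, and measurable in $k$. Assume that it solves the equation up to an error in $L^1(dt;L^2(\T))$, and that
\[
\|w(t,k)\|_2\to c(k)>0,\qquad \|P_{\le\rho(t,k)}w(t,k)\|_2\to0 .
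\]
Then $V$ can be changed on $(t_0,t_1)$, remaining smooth and real, so that the solution with $u(t_0)=1$ satisfies
\[
\liminf_{t\to\infty}\|P_{>\rho(t,k)}u(t,k)\|_2>0\qquad\text{for a.e.\ }k .
\]
\end{lemma}

\begin{proof}
Let $X(t_1,t,k)$ be the propagator from $t_1$ to $t$. The function $X(t_1,t,k)^{-1}w(t,k)$ has an integrable derivative, so it converges to some $w_\infty(k)\ne0$. For any solution $u$, we then have $\langle u(t),w(t)\rangle\to\langle u(t_1),w_\infty\rangle$. Hence
\[
\liminf_{t\to\infty}\|P_{>\rho}u(t)\|_2\ge|\langle u(t_1),w_\infty\rangle|/c(k).
\]
It is therefore enough to make this scalar product nonzero for a.e.\ $k$.

Take $\eta\in C_c^\infty(t_0,t_1)$ with $\eta\ge0$ and $\eta\not\equiv0$. On $(t_0,t_1)$, let
\[
V=\beta\,\eta(t)\sum_{n\ge1}2^{-n}(\xi_n\cos n\theta+\xi_n'\sin n\theta),
\]
where $\beta,\xi_n,\xi_n'$ are independent and uniformly distributed on $[0,1]$. The functions
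\[
b_n(k)=\int\eta(t)\exp\Bigl(ikn^2\int_t^{t_1}a(\tau)\,d\tau\Bigr)dt
\]
are entire and nonzero at $k=0$. So, for a.e.\ $k$, all $b_n(k)$ are nonzero. Fix such a $k$.

The function $F(\beta)=\langle u(t_1),w_\infty\rangle$ is entire in $\beta$. Writing $d_n=\overline{\hat w_\infty(n)}$, we have
\[
F(0)=d_0,\qquad F'(0)=\frac i2\sum_{n\ge1}2^{-n}b_n(k)\bigl[(\xi_n-i\xi_n')d_n+(\xi_n+i\xi_n')d_{-n}\bigr].
\]
Either $d_0\ne0$, or $F'(0)$ is a nontrivial linear form in independent variables without atoms. In both cases, $F\not\equiv0$ almost surely, and so $F(\beta)\ne0$ almost surely. By Fubini's theorem, almost every realization of $V$ works for a.e.\ $k$.
\end{proof}

\end{document}
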